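\documentclass[twocolumn,aps,amsmath,amssymb]{revtex4}
\newcommand{\cC}{{\cal C}}

\begin{document}
\title{How to count the leptons under the supersymmetry lamppost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify supersymmetric mass hierarchies in closed form by the number of
leptons in their dominant cascades, giving each sfermion generation its own
masses. A rule with three cases finds the maximally leptonic dominant decay of
the lightest colored superpartner in each of the
$6\times18!\simeq3.8\times10^{16}$ hierarchies with a neutral lightest
superpartner, and a generating function counts them. The known ceiling of 8
leptons per event rises to 16 electrons and muons with two split generations,
and to 24 charged leptons with three. For a family of bino-mediated cascades we
also derive sharp bounds on the branching fractions. With electrons and muons
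alone, up to $29.5\%$ of squark pairs give at least 8 leptons and up to $6.1\%$
give at least 10, compared with the $0.7\%$ previously found for 8. An explicit
TeV-scale spectrum gives 8 leptons in about $17\%$ of squark pair events.
\end{abstract}

\maketitle

The CERN Large Hadron Collider (LHC) has explored the TeV scale for more than
fifteen years without finding supersymmetry (SUSY). This puts a premium on
signatures so clean that a few events suffice, and events with many isolated
leptons are the prime example. How many leptons SUSY can deliver, and how often,
is not settled by the symmetry alone. The couplings of the superpartners are
known, but their cascades depend on the ordering of their masses.

Konar, Matchev, Park and Sarangi (KMPS) made this a finite problem \cite{KMPS}.
They kept nine mass parameters of the Minimal Supersymmetric Standard Model
(MSSM) and examined all 161,280 orderings with a neutral lightest superpartner
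(LSP). The dominant decay chains had at most 4 leptons, hence 8 per event, and
their example had an 8-lepton branching fraction of about $0.7\%$. The catalogue
was extended to the $14!$ orderings with a separate third generation
\cite{DSVP}, where the maximum is still 4 charged leptons per chain (taus being
counted as jets), and to $15!$ orderings with a singlino \cite{DSV}. The
hierarchies allowed by particular models were listed in \cite{GMP}. All of these
studies take the selectron and smuon to be degenerate.

This letter has two goals. The first is to drop that degeneracy and to replace
the enumeration by an exact solution, which covers all $19!$ orderings of the
MSSM multiplets. The second is to find hierarchies in which 8 or more leptons
are common. Both rely on three-body decays between sleptons. These decays are
well known \cite{AKM,threebody}, as is their use as a source of leptons in
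particular spectra \cite{leptophilic}.

\begin{table}[b]
\caption{\label{tab:rules}Preferred daughters of each multiplet. The last column
groups the colored multiplets into four types.}
\begin{ruledtabular}
\begin{tabular}{lll}
Parent & Preferred daughters & Type\\ \hline
$E_i$ & $B$ & \\
$L_i$, $H$ & $B$, $W$ & \\
$W$ & $L_i$, $H$ & \\
$B$ & $E_i$, $L_i$, $H$ & \\ \hline
$U_1$, $U_2$, $D_i$ & $B$ & $U$\\
$Q_1$, $Q_2$; $G$ for $n\le2$ & $B$, $W$ & $Q$\\
$U_3$ & $B$, $H$ & $U_3$\\
$Q_3$; $G$ for $n=3$ & $B$, $W$, $H$ & $Q_3$
\end{tabular}
\end{ruledtabular}
\end{table}

We use the notation of KMPS. The gluino, wino, bino and higgsino are $G,W,B,H$.
The squark and slepton doublets are $Q_i,L_i$ and the singlets are
$U_i,D_i,E_i$, with $i=1,\dots,n$. There are $N=5n+4$ multiplets, of which
$c=3n+1$ are colored, and we write $m=c+1$. The case $n=1$ is the KMPS model, in
which one letter stands for two degenerate generations. The case $n=2$ splits
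these generations, and $n=3$ adds the third. We assume that $R$-parity and
lepton flavor are conserved, that mixing angles are small, and that only the top
Yukawa coupling is large.

A hierarchy is a word listing the multiplets from heaviest to lightest. If it
ends in an $E$ or a colored letter, the signature is a stable charged particle
or an $R$-hadron. We study the other $(n+3)(N-1)!$ hierarchies, which give
missing energy. As in \cite{KMPS}, events start with a pair of the lightest
colored superpartner (LCP), denoted by $\cC$.

We also adopt the KMPS ranking of decays. Unsuppressed two-body modes come
first. Three-body modes share second place with two-body modes suppressed by a
mixing angle or a small Yukawa coupling, and all other modes come last.
Table~\ref{tab:rules} lists the best-ranked, or {\em preferred}, daughters of
each state. (A gluino LCP decays through off-shell squarks, and has an
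unsuppressed three-body decay to $H$ only if stops are included.) A state with
no lighter preferred daughter is {\em free}, and may decay to any lighter state.
A chain is {\em dominant} if every state in it that is not free decays to a
preferred daughter.

A step emits one lepton for each slepton among its two ends, and a direct step
between $W$ and $B$ emits two. A chain that visits $s$ sleptons and has no such
direct step therefore contains
\begin{equation}
n_\ell=2s-\epsilon
\label{count}
\end{equation}
leptons, where $\epsilon=1$ if the LSP is an $L$ and $\epsilon=0$ otherwise.
They are all charged if the chain runs through charged sleptons and neutralinos.
A squark adds one jet and a gluino two. We sum over the number of massive
bosons, and do not count leptons from boson or top decays.

Our key observation is that the largest $n_\ell$ of a dominant chain,
$n_{\max}$, can be read off the end of the word. Write the hierarchy as
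\begin{equation}
\dots X\,\tau ,
\end{equation}
where $X\in\{\cC,B,W\}$ and the {\em tail} $\tau$, possibly empty, contains only
sleptons and $H$. Let $t$ be the number of sleptons in $\tau$, let
$\nu=2t-\epsilon$, and let $r$ be the number of consecutive $E$'s at the start
of $\tau$. Let $\nu_H$ be the value of $\nu$ for the part of $\tau$ after $H$,
with $\nu_H=\nu$ if $H\notin\tau$. Every letter of the tail is free, so a chain
that enters the tail can visit all later letters. There are three cases.

I. {\em No gaugino below the LCP} ($X=\cC$). Here
\begin{equation}
n_{\max}=\begin{cases}\nu & \text{for types } U,\,Q,\\
\nu_H & \text{for types } U_3,\,Q_3.\end{cases}
\label{caseI}
\end{equation}
Indeed, the LCP is free and can enter $\tau$ at its first letter, unless it
prefers $H$ and $H\in\tau$. It must then enter at $H$.

II. {\em The bino heads the tail} ($X=B$). Here
\begin{equation}
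n_{\max}=\nu+2\delta .
\label{caseII}
\end{equation}
We have $\delta=1$ if the letters below $\cC$ contain the subsequence $WLB$
(types $Q,Q_3$) or $HWLB$ (type $U_3$), and $\delta=0$ otherwise. To see this,
note that every LCP can decay to $B$, which can enter $\tau$ at its first
letter. This gives $\nu$. To do better, a chain must visit a slepton heavier
than $B$. The LCP, and any slepton or $H$ heavier than $B$, is not free and does
not prefer sleptons, so only $W$ can feed such a slepton. If $W$ is not free,
this slepton is an $L$, which must then decay to $B$. The gain is two leptons.
Types $Q$ and $Q_3$ reach $W$ directly, type $U_3$ reaches it only through $H$,
and type $U$ never does. A free $W$ is treated below.

III. {\em The wino heads the tail} ($X=W$). Let $\sigma$ be the segment between
$W$ and the lighter of $B$ and $\cC$, and let $u$ be the number of $E$'s in
$\sigma$. Put $\lambda=1$ if $r=0$ and the lightest slepton of $\sigma$ is an
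$L$, and $\lambda=0$ otherwise. If $B$ is lighter than $\cC$, or if $\cC$ is
free, then
\begin{equation}
n_{\max}=\nu+2u+2\lambda .
\label{caseIIIa}
\end{equation}
In the remaining hierarchies
\begin{equation}
n_{\max}=\begin{cases}\nu_H & \text{for type } U_3 \text{ with } H\in\tau,\\
\nu-2r & \text{otherwise.}\end{cases}
\label{caseIIIb}
\end{equation}
For the proof, note that a nonempty tail ends in $L$ or $H$, so $W$ is not free.
A chain through $W$ thus skips the first $r$ letters of $\tau$, and can visit
all the others. Both $B$ and a free LCP can decay to any letter of $\sigma$ or
$\tau$. Inside $\sigma$ each $E$ is free, whereas an $L$ or $H$ must decay to
$W$. A chain can therefore visit all $u$ of the $E$'s and jump to the start of
$\tau$, collecting $u+t$ sleptons. No chain that avoids the $L$'s of $\sigma$
collects more. A chain through one of these $L$'s collects at most $u+1+t-r$,
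and equality is possible exactly when some $L$ lies below all the $E$'s of
$\sigma$. The maximum is thus $u+t+\lambda$. If $B$ is lighter than $\cC$, a
chain that bypasses $B$ visits no slepton above $W$ and cannot do better. This
proves (\ref{caseIIIa}). In the remaining hierarchies the LCP must decay to $W$
or $H$. Passing through $W$ gives $\nu-2r$, and entering the tail directly at
$H$ gives $\nu_H\le\nu-2r$. Only type $U_3$ with $H\in\tau$ is denied the first
option, which proves (\ref{caseIIIb}).

We have so far left out chains in which one gaugino is free while the other is
lighter. This requires an empty tail. It gives two exceptions, in which
$n_{\max}$ is 2 instead of 0:

(i) The word ends in $BW$, so that $B\to W$ emits two leptons.

(ii) The LSP is $B$, no $L$ or $H$ lies between $W$ and $B$, and the LCP can
reach $W$ as described in case II. Both $W\to B$ and $W\to E\to B$ then emit two
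leptons.

\begin{table*}[t]
\caption{\label{tab:census}Number of missing energy hierarchies with a given LCP
and a given $n_{\max}$, in units of $(3n)!$. The number of multiplets of each
type is shown in parentheses. The corresponding events contain $2n_{\max}$
leptons.}
\begin{ruledtabular}
\begin{tabular}{c|rr|rr|rrrr}
 & \multicolumn{2}{c|}{$n=1$} & \multicolumn{2}{c|}{$n=2$}
 & \multicolumn{4}{c}{$n=3$}\\
$n_{\max}$ & $U$ (2) & $Q$ (2) & $U$ (4) & $Q$ (3)
 & $U$ (5) & $Q$ (2) & $U_3$ (1) & $Q_3$ (2)\\ \hline
0 & 3870 & 4023 & 2787840 & 3045456 & 3949545600 & 4411008576 & 4578275520 & 4901098176\\
1 & 1400 & 1460 & 1797120 & 1876412 & 3638915280 & 3779846640 & 3738056400 & 3851918640\\
2 & 1060 & 950 & 748608 & 560096 & 1041396840 & 702141624 & 603219960 & 356196024\\
3 & 280 & 220 & 545536 & 486136 & 1227817008 & 1134231768 & 1177347888 & 1098195768\\
4 & 110 & 67 & 146112 & 83556 & 240429420 & 136183680 & 96178500 & 28075680\\
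5 & & & 115424 & 97664 & 339650388 & 303106428 & 305384328 & 277881228\\
6 & & & 22048 & 15768 & 51242400 & 35097840 & 13813920 & 6269040\\
7 & & & 12960 & 10828 & 74168028 & 64970100 & 62454708 & 56218500\\
8 & & & 1952 & 1684 & 8993160 & 7329204 & 1356120 & 1151604\\
9 & & & & & 11459448 & 9982224 & 9022284 & 8121024\\
10 & & & & & 1255320 & 1114056 & 114120 & 163656\\
11 & & & & & 957528 & 830520 & 702072 & 632520\\
12 & & & & & 104940 & 92700 & 9540 & 13500\\ \hline
Sum & 6720 & 6720 & 6177600 & 6177600 & 10585935360 & 10585935360 & 10585935360 & 10585935360
\end{tabular}
\end{ruledtabular}
\end{table*}

This completes the classification, and we can now count. Choose the ordering
uniformly at random. The identity of the LCP is uniform over the $c$ colored
letters and independent of the positions they occupy. The word ends in a
specified letter followed by a given tail with probability $(N-|\tau|-1)!/N!$.
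The number of hierarchies with a given LCP and a given $n_{\max}$ is therefore
$(c-1)!$ times the coefficient of $z^{n_{\max}}$ in
\begin{equation}
F(z)=\sum_\tau\frac{(N-|\tau|-1)!}{c!}\,K_\tau(z).
\label{F}
\end{equation}
The sum runs over all tails that do not end in an $E$. The weight $K_\tau$ is
the average of $z^{n_{\max}}$ over the order of the letters above $X$, summed
over the $c+2$ choices of $X$.

To compute $K_\tau$, read the word upward from $X$. Let $a$ and $b$ be the
numbers of $L$'s and $E$'s outside the tail. In case II, $W$ comes before all
colored letters with probability $1/m$. Independently, some $L$ comes before
these $m$ letters with probability $a/(m+a)$. For type $U_3$ with $H\notin\tau$,
the two probabilities become $1/[m(m+1)]$ and $a/(m+1+a)$.

In case III, $\sigma$ ends at the first of $m$ letters, namely $B$ and the
colored ones. That letter is $B$ with probability $1/m$. Interleaving the $b$
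$E$'s with these $m$ letters gives the distribution of $u$. An $L$ comes before
all $m+b$ of them with probability $a/(m+a+b)$, independently of their order.
The average of $z^{2u+2\lambda}$ is thus
\begin{equation}
A_m=\Big[1+\frac{(z^2-1)\,a\,\delta_{r0}}{m+a+b}\Big]
\sum_{u=0}^{b}\frac{\binom{m-1+b-u}{m-1}}{\binom{m+b}{m}}\,z^{2u}.
\end{equation}
For type $U_3$ with $H\notin\tau$, the LCP is free when a colored letter comes
before both $B$ and $H$. This has probability $c/(m+1)$, and the average is then
$A_{m+1}$. Adding the three cases, we obtain
\begin{align}
K^U_\tau&=z^\nu\,(c+1+A_m),\\
K^Q_\tau&=z^\nu\Big[c+1+\frac{(z^2-1)a}{m(m+a)}+\frac{A_m+cz^{-2r}}{m}\Big],\\
K^{Q_3}_\tau&=K^Q_\tau+c\,(z^{\nu_H}-z^\nu).
\end{align}
For type $U_3$ we find, when $H\in\tau$,
\begin{equation}
K^{U_3}_\tau=z^\nu\Big(1+\frac{A_m}{m}\Big)+c\Big(1+\frac1m\Big)z^{\nu_H},
\end{equation}
and when $H\notin\tau$,
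\begin{align}
K^{U_3}_\tau=z^\nu\Big[&c+1+\frac{(z^2-1)a}{m(m+1)(m+1+a)}+\frac{A_m}{m}
\nonumber\\
&+\frac{cz^{-2r}}{m(m+1)}+\frac{cA_{m+1}}{m+1}\Big].
\end{align}
For the empty tail one must add
\begin{equation}
-c+(z^2-1)\Big[\frac1{N-1}+\frac{\kappa}{m+n+1}\Big],
\end{equation}
with $\kappa=0,1,1,1/m$ for types $U,Q,Q_3,U_3$. The first term removes colored
LSPs. The two terms in brackets are the probabilities of exceptions (i) and
(ii), given that the LSP is $W$ and $B$ respectively.

The sum (\ref{F}) has few distinct terms. There are $\binom ni\binom nj k!$
words with $i$ $L$'s, $j$ $E$'s and $h\le1$ higgsinos, where $k=i+j+h$. A
fraction $i/k$ of them end in $L$ and a fraction $h/k$ end in $H$. In either
group the other $k-1$ letters are in random order, which fixes the distributions
of $r$ and $\nu_H$. The result is Table~\ref{tab:census}.

We have checked the table in three ways. First, each column adds up to
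$(n+3)(N-1)!/c!$. Second, for $n=1$ it gives $(24138,8760,5700,1320,402)$
hierarchies with a gluino LCP and $(70578,25560,18420,4680,1722)$ with a squark
LCP. These ten numbers agree with Table III of \cite{KMPS}, summed over bosons.
Third, for $n\ge2$ the last entry of type $U$ can be counted directly:
\begin{equation}
(n!)^2\,m\Big[m\tbinom{2n}{n}+\tbinom{2n+1}{n}+\tbinom{2n-1}{n}\Big].
\end{equation}
Here the LSP is $H$. The three terms count words in which $W$ is heavier than
$B$ or $\cC$, words in which $\sigma$ holds only $E$'s, and words with
$\lambda=1$. This gives 1952 and 104940, as in the table.

Since there are $2n$ sleptons, (\ref{count}) implies
\begin{equation}
n_{\max}\le4n .
\end{equation}
The bound is attained by a type $U$ LCP followed only by all the sleptons and
then $H$. The ceiling is thus $8n$ leptons per event, and every smaller even
number occurs as well. With two split generations, 9,259,200 hierarchies have a
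dominant signature of 16 electrons and muons. With three, about
$2.7\times10^{11}$ have 24 charged leptons. The share of hierarchies that reach
8 leptons grows from $1.3\%$ for $n=1$ to $4.2\%$ and $5.7\%$ for $n=2,3$. The
shares that exceed 8 are $2.3\%$ and $4.1\%$. The ceiling survives if $H$ and
the staus are allowed to prefer each other, as in \cite{DSVP}, because the chain
through all letters of $Q_1WL_3BE_1E_2L_1L_2E_3H$ remains dominant.

A ranking does not compare modes of equal rank, so a dominant chain may still be
rare. We therefore turn to actual widths, for hierarchies that we call
{\em ladders}:
\begin{equation}
U\,B\,y_k\dots y_1\,W\qquad\text{or}\qquad U\,B\,y_k\dots y_1 .
\label{ladder}
\end{equation}
The rungs $y_j$ are sleptons of masses $M_k>\dots>M_1$, with every $E$ above
every $L$. In the first form only $y_1$ may be an $L$. In the second, $y_1$ is
an $L$ and is the LSP. The electroweak multiplets not shown are decoupled. We
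work at tree level with narrow widths, and neglect Yukawa couplings and
electroweak breaking. We keep only an arbitrarily small bino--wino mixing, which
lets a last rung $E$ decay to its charged lepton and the neutral wino
\cite{Calibbi}.

The squark always decays to the bino. Let $Y_j$ be the hypercharge of rung $j$,
and let $w_j$ be $Y_j^2$ times its number of components. Thus $w_j=1$ for an $E$
and $w_j=1/2$ for an $L$. Summed over charges and components,
\begin{equation}
\Gamma(B\to y_j)=\frac{g'^2w_jM_B}{8\pi}\Big(1-\frac{M_j^2}{M_B^2}\Big)^2 .
\label{two}
\end{equation}
A rung $y_i$ decays to a lower rung $y_j$ through a bino of momentum $q$. The
two leptons, with momenta $k_1$ and $k_2$, belong to different multiplets, so
each final state has a single diagram. Up to the factor
$4g'^4Y_i^2Y_j^2/(M_B^2-q^2)^2$, the squared amplitudes for the two charge
assignments are $2M_B^2\,k_1\!\cdot\!k_2$ and
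$4(k_1\!\cdot\!q)(k_2\!\cdot\!q)-2q^2k_1\!\cdot\!k_2$. Their sum, averaged over
angles in the rest frame of $q$, is
$(M_B^2+q^2)(M_i^2-q^2)(q^2-M_j^2)/2q^2$. The phase space element is
$(1-q^2/M_i^2)(1-M_j^2/q^2)\,dq^2/128\pi^3$. Hence
\begin{align}
\Gamma(y_i\to y_j)=\frac{g'^4Y_i^2w_jM_i}{128\pi^3}
&\int_{M_j^2}^{M_i^2}\!dq^2\,\frac{M_B^2+q^2}{(M_B^2-q^2)^2}\nonumber\\
\times&\Big(1-\frac{q^2}{M_i^2}\Big)^2\Big(1-\frac{M_j^2}{q^2}\Big)^2,
\label{three}
\end{align}
which is the pure bino limit of the widths in \cite{AKM}.

A visit to rung $j$ produces $Z_j$ charged leptons, counting both its production
and its decay. The two components of a doublet are produced equally often. The
generating function $\phi_j(z)$ of $Z_j$ is therefore $z^2$ for an $E$,
$(1+z^2)/2$ for an intermediate $L$, and $(1+z)/2$ for an $L$ that is the LSP.
An $L$ just above the wino decays to the neutral wino one third of the time,
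which gives $\phi_1=(1+4z+z^2)/6$. Define
\begin{equation}
\Phi(z)=\prod_{j=1}^k\big[1-p_j+p_j\phi_j(z)\big],\quad
p_j=\frac{w_j}{w_1+\dots+w_j}.
\label{Phi}
\end{equation}
Our second result is the following. {\em For any ladder and any $\ell$, the
supremum over all masses of the probability that a squark pair yields at least
$\ell$ charged leptons is the sum of the coefficients of
$z^\ell,z^{\ell+1},\dots$ in $\Phi(z)^2$.}

To prove it, regard the bino as rung $k+1$. Consider a reference cascade that
goes from $i$ to $j<i$ with probability $\pi_{ij}=w_j/(w_1+\dots+w_{i-1})$. When
it first drops to a rung $j$ or lower, it lands on $j$ with probability $p_j$,
whatever its history. The indicators $\xi_j$ of the visited rungs are therefore
independent, just as in the theory of records \cite{records}, and the lepton
number has generating function $\Phi$.

Write $V\preceq V'$ if $P(V\ge\ell)\le P(V'\ge\ell)$ for every $\ell$. A
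reference cascade that starts on rung $j$ yields
$V_j=Z_j+\sum_{l<j}\xi_lZ_l$ leptons. The listed $\phi_j$ and the ordering of
the rungs give $Z_j\preceq Z_{j+1}$, and hence $V_j\preceq V_{j+1}$. In
(\ref{two}) and (\ref{three}), $\Gamma/w_j$ decreases as $M_j$ increases. The
ratio of the true branching fraction to $\pi_{ij}$ thus decreases with $j$, so
the true daughter index $J$ and the reference one $J'$ satisfy $J\preceq J'$.
Suppose that the true lepton numbers obey $\hat V_j\preceq V_j$ for all $j<i$,
as they do for $j=1$. Then
\begin{equation}
\hat V_i=Z_i+\hat V_J\preceq Z_i+V_J\preceq Z_i+V_{J'}=V_i .
\end{equation}
By induction this holds up to the bino, for which $Z_{k+1}=0$. The inequality is
preserved when the two independent chains of an event are added. Finally, as all
ratios of consecutive masses from $B$ down to $y_1$ become large, the branching
fractions from (\ref{two}) and (\ref{three}) tend to $\pi_{ij}$. The bound is
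therefore approached, for all $\ell$ at once.

\begin{table}[t]
\caption{\label{tab:rates}Supremum over masses of the percentage of squark pairs
that yield at least $\ell$ charged leptons. The first three ladders need only
electrons and muons. The last includes taus, with their Yukawa coupling
neglected.}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
Ladder & $\ell=4$ & 6 & 8 & 10 & 12 & 14\\ \hline
$UBEEW$ & 100 & 75 & 25 & 0 & 0 & 0\\
$UBEELW$ & 90.8 & 65.5 & 29.5 & 6.1 & 0.20 & 0\\
$UBEELL$ & 76.6 & 45.7 & 18.6 & 4.8 & 0.69 & 0.043\\
$UBEEEW$ & 100 & 88.9 & 55.6 & 19.4 & 2.8 & 0
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:rates} shows four examples. In the order of its rows, $\Phi$ is
\begin{gather*}
z^2(1+z^2)/2,\\
(1+4z+z^2)(1+2z^2)(3+2z^2)/90,\\
(1+z)(3+z^2)(1+z^2)(2+z^2)/48,\\
z^2(1+z^2)(2+z^2)/6 .
\end{gather*}
The $0.7\%$ of KMPS also refers to large mass splittings, so the comparison is
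direct. The 8-lepton fraction grows by a factor of more than thirty. The
12-lepton fraction of $UBEELL$ is about as large as their 8-lepton fraction.

Extreme mass ratios are not needed. Take $UBEEW$ with the smuon above the
selectron and
\begin{equation}
(M_U,M_B,M_2,M_1,M_W)=(3,\,2.4,\,1.2,\,0.8,\,0.7)\ {\rm TeV}.
\end{equation}
By (\ref{two}), the bino decays to the smuon with probability
$p=729/1753\simeq0.416$, starting the chain
\begin{equation}
\tilde u_R\stackrel{j}{\to}\tilde b^0\stackrel{\mu}{\to}\tilde\mu_R
\stackrel{\mu e}{\to}\tilde e_R\stackrel{e}{\to}\tilde w^0 .
\end{equation}
A fraction $p^2\simeq17\%$ of the events contain four muons and four electrons.
Another $49\%$ contain six leptons, and the rest contain four.

We can estimate the neglected effects at this point to leading order in the
mixings. Take a higgsino mass $M_H=10$ TeV, $\tan\beta=5$, vanishing trilinear
terms, and all other sfermions at $M_L=20$ TeV. The neutralino mass matrix
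\cite{Martin} gives a bino--wino mixing angle
\begin{equation}
|\theta|\simeq\frac{m_Z^2s_Wc_W\,(M_W+M_H\sin2\beta)}
{(M_B-M_W)(M_H^2-M_W^2)}\simeq9\times10^{-5}.
\end{equation}
The muon Yukawa coupling induces a smuon--chargino coupling of size at most
$\eta\simeq g\,m_\mu\tan\beta\,(1/M_H+M_H/M_L^2)\simeq4\times10^{-5}$, and a
neutral one smaller by $\sqrt2$. The smuon width directly into winos is then
about
\begin{equation}
\frac{M_2}{16\pi}\Big(1-\frac{M_W^2}{M_2^2}\Big)^2
\Big(2g'^2\theta^2+\frac32\eta^2\Big)\simeq5\times10^{-8}\ {\rm GeV}.
\end{equation}
Replacing the propagator factor in (\ref{three}) by its lower bound $1/M_B^2$
shows that the competing three-body width exceeds $4\times10^{-6}$ GeV. The loss
is thus about $1\%$ per smuon. The selectron width is about $2\times10^{-9}$
GeV, or $c\tau\simeq0.1\ \mu$m, so all the leptons are prompt.

These results have limits. The ceiling $8n$ refers to dominance in the sense of
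KMPS, and we have not shown that chains reaching it have large branching
fractions. Table~\ref{tab:rates} is sharp for each ladder, but we do not claim
that it is optimal among all hierarchies. All counts are at parton level, and we
have not evaluated detector acceptance or present LHC limits.

To summarize, the maximal lepton content of the dominant cascades follows from a
short rule for every ordering of the 19 MSSM multiplets. The familiar ceiling of
8 leptons is a consequence of assuming degenerate generations. Splitting the
selectron from the smuon doubles that ceiling, and can raise the share of events
with 8 or more leptons from below one percent to more than a quarter.

\begin{thebibliography}{99}
\bibitem{KMPS} P.~Konar, K.~T.~Matchev, M.~Park and G.~K.~Sarangi,
Phys.\ Rev.\ Lett.\ {\bf 105}, 221801 (2010), arXiv:1008.2483.
\bibitem{DSVP} H.~K.~Dreiner, F.~Staub, A.~Vicente and W.~Porod,
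arXiv:1205.0557.
\bibitem{DSV} H.~K.~Dreiner, F.~Staub and A.~Vicente, arXiv:1211.6987.
\bibitem{GMP} J.~S.~Gainer, K.~T.~Matchev and M.~Park, arXiv:1504.03689.
\bibitem{AKM} S.~Ambrosanio, G.~D.~Kribs and S.~P.~Martin,
Nucl.\ Phys.\ B {\bf 516}, 55 (1998), hep-ph/9710217.
\bibitem{threebody} S.~Kraml and D.~T.~Nhung, arXiv:0712.1986;
J.~L.~Feng {\it et al.}, arXiv:0904.1416.
\bibitem{leptophilic} A.~De~Simone, J.~Fan, M.~Schmaltz and W.~Skiba,
arXiv:0808.2052; A.~Katz and B.~Tweedie, arXiv:1003.5664.
\bibitem{Calibbi} This decay is discussed in L.~Calibbi {\it et al.},
arXiv:1502.07753.
\bibitem{records} The independence argument is the classical one for record
indicators, due to R\'enyi for equal weights. See V.~B.~Nevzorov,
{\it Records: Mathematical Theory} (AMS, Providence, 2001).
\bibitem{Martin} S.~P.~Martin, hep-ph/9709356.
\end{thebibliography}

\end{document}
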